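\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\def\re{{\mathbb R}}
\def\la{\lambda}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\p{\partial}

\begin{document}
\title[Anosov thermostats without entropy production]{Anosov thermostats without entropy production in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a surface, an Anosov thermostat whose external field has no global potential is dissipative, whatever gyroscopic forces are present. We show that in dimension at least three the only fields with this property are those with a local potential. Given any metric and any other field on a manifold admitting negative curvature, we find a reversible force which does no work, preserves the Liouville measure, and makes the thermostat Anosov and volume preserving. The same construction shows that the theorem of Dairbekov and Paternain on the cohomological equation fails in all these dimensions.
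\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$ and let $E$ be a vector field on $M$. A particle driven by $E$, and kept at unit speed by a Gaussian thermostat, moves according to
\begin{equation}\label{eqt}
\frac{D\dot\ga}{dt}=B(\ga,\dot\ga)+E(\ga)-\langle E(\ga),\dot\ga\rangle\,\dot\ga .
\end{equation}
The term $B$ stands for the forces that remain when the field is switched off. We call $B$ {\it gyroscopic} if $B(x,v)\in T_xM$ is orthogonal to $v$ and the vector field $v\mapsto B(x,v)$ is divergence free on each unit sphere $S_xM$. This says that for $E=0$ the motion preserves the kinetic energy and the Liouville measure $\mu$ of the unit sphere bundle $SM$. The second requirement is the usual incompressibility assumption of nonequilibrium molecular dynamics \cite{EM}. Lorentz forces are gyroscopic, and for $n=2$ there are no others. We call $B$ {\it reversible} if $B(x,-v)=B(x,v)$.

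Let $F$ be the vector field on $SM$ defined by (\ref{eqt}) and put $\theta_x(v)=\langle E(x),v\rangle$. If $B$ is gyroscopic, then $\Div_\mu F=-(n-1)\theta$. So the flow preserves a smooth positive density exactly when the cohomological equation
\begin{equation}\label{coh}
Fu=\theta
\end{equation}
has a smooth solution. We call a flow with such a density {\it conservative}. For a transitive Anosov flow, the entropy production of the SRB measure is zero in the conservative case and positive otherwise \cite{Ru,DP1}. The Fluctuation Theorem \cite{GC,Ge} concerns the second case, and one would like to know which fields lead to it.

N.S. Dairbekov and G.P. Paternain \cite{DP1} settled this for $n=2$, after earlier work of M. Wojtkowski \cite{W} and of F. Bonetto, G. Gentile and V. Mastropietro \cite{BGM} on closed forms $\theta$. Whatever the gyroscopic force, an Anosov flow (\ref{eqt}) on a surface is conservative only if $\theta$ is exact. They derived this from a result about {\it generalized thermostats}, that is, equations $D\dot\ga/dt=Y(\ga,\dot\ga)$ with $Y(x,v)$ any smooth force orthogonal to $v$. If such a flow on a surface is Anosov, then a 1-form is a coboundary only if it is exact \cite[Theorem B]{DP1}. Their paper ends by asking whether this extends to higher dimensions.

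In \cite{DP2} they proved positivity of entropy production in any dimension near equilibrium, allowing Lorentz forces, and also under a negative curvature condition. For further results on surfaces see \cite{JP,AZ,AD}. In arbitrary dimension, S. Mu\~noz-Thon and S. Richardson \cite{MR} recently showed that the X-ray transform on functions has finite dimensional kernel for transitive Anosov thermostats which have no conjugate points and satisfy a transversality condition. We show that both theorems of \cite{DP1}, in the generality just described, fail as soon as $n\geq 3$, and we determine the fields for which they fail.

\medskip

\noindent {\bf Theorem A.} {\it Let $M$ be a closed connected manifold of dimension $n\geq 3$ which admits a metric with Anosov geodesic flow. Let $g$ be any metric and $E$ any vector field on $M$. There is a gyroscopic force $B$ for which the flow (\ref{eqt}) is Anosov and conservative if and only if $\theta$ is either exact or not closed. When it exists, $B$ can be chosen reversible.}

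\medskip

Thus the only dissipation imposed by the field alone is of topological origin: it occurs when $E$ has a local potential but no global one. There is no restriction on the size of $E$, and $d\theta$ may be supported in an arbitrarily small ball. The next theorem answers the question in \cite{DP1}.

\medskip

\noindent {\bf Theorem B.} {\it Let $M$ and $g$ be as in Theorem A and let $\theta$ be any 1-form on $M$ which is not closed. There is a reversible generalized thermostat on $(M,g)$ which is Anosov, preserves the Liouville measure, and for which (\ref{coh}) has a solution $u\in C^\infty(SM)$.}

\medskip

Hyperbolicity plays no part in the construction. Say that vector fields $F_i$ {\it converge to $F$ up to orbit equivalence}, and write $F_i\Rightarrow F$, if there are diffeomorphisms $\Phi_i$ and positive functions $f_i$ such that $f_i\,\Phi_i^*F_i\to F$ in $C^\infty$. In this sense a field without a local potential is compatible with every reversible dynamics.

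\medskip

\noindent {\bf Theorem C.} {\it Let $(M,g)$ be closed and connected, with $n\geq 3$, and suppose that $\theta$ is not closed. Let $F_0$ generate any reversible generalized thermostat. There are reversible gyroscopic forces $B_i$ such that the corresponding vector fields (\ref{eqt}) converge to $F_0$ up to orbit equivalence. If $F_0$ is conservative, they can be chosen conservative.}

\medskip

Our forces are smooth, but they are large and oscillate rapidly in position and velocity, and we do not control conjugate points. The results do not decide whether an Anosov flow (\ref{eqt}) with $B=0$ and $n\geq3$ can be conservative for a non-exact $\theta$; see Remark \ref{last}.

The proof is a convex integration in the spirit of J. Nash \cite{N} and M. Gromov \cite{Gr}. In Section \ref{work} we coil the trajectories so as to prescribe the integral of $\theta$ along them. For a single curve this is a familiar device of control theory \cite{SL}. The difficulty here is that all the trajectories are coiled at once, and exactly one of them must still pass through each point in each direction. The resulting force is not gyroscopic. In Section \ref{uniform} we repair this by finitely many further corrugations, and Section \ref{correct} provides the means to restore (\ref{coh}) after each of them.

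\section{Preliminaries}

From now on $n\geq 3$. All objects are smooth, and convergence is in $C^\infty$ unless stated otherwise. Let $\pi:SM\to M$ be the projection and $\iota(x,v)=(x,-v)$. The words even and odd refer to $\iota$.

We identify $SM$ with the bundle of rays in $TM$. By a {\it thermostat} we shall mean a vector field $F$ on $SM$ such that $\iota_*F=-F$ and $d\pi(F(x,v))$ is a positive multiple of $v$. This notion does not involve $g$ and is invariant under diffeomorphisms of $M$. We say that $F$ is {\it normalized} if $d\pi(F(x,v))=v$. The normalized thermostats are the generators of the reversible generalized thermostats of the Introduction.

Write $\theta(F)$ for the function $\pi^*\theta(F)$ and fix a constant $c$, which will be $n-1$ or $0$. We shall keep track of the equations
\begin{align}
\Div_\nu F&=-c\,\theta(F),\label{div}\\
Fu&=\theta(F),\label{cob}
\end{align}
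where $\nu$ is an even positive density and $u$ is an even function. Both are unchanged when $(F,\nu)$ is replaced by $(fF,\nu/f)$ with $f$ even and positive.

Let $(t,x)\in\re\times\re^{n-1}$ be coordinates on a closed cube $D\subset M$ (by a cube we mean any product of intervals). The rays over $D$ on which $dt>0$ are spanned by the vectors $(1,p)$, $p\in\re^{n-1}$. We call $(t,x,p)$ a {\it slope chart}. In it a thermostat has the form
\[F=\kappa\hat F,\qquad \hat F=\p_t+p\cdot\p_x+Z(t,x,p)\cdot\p_p,\qquad \kappa=dt(F)>0.\]
Every modification made in a slope chart will have compact support in its interior. It will be repeated without mention on the opposite rays, so as to respect $\iota$.

We need two standard facts. The first moves errors along the flow.

\begin{Lemma}\label{transport}
Let $U_1,\dots,U_r\subset SM$ be open sets whose union meets every orbit of $F$. There are compact sets $K_l\subset U_l$ such that the following holds for all vector fields $Y$ close to $F$. Every function $e$, and every density $\mathfrak e$ with $\int\mathfrak e=0$, can be written as
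\[e=Yw+\sum e_l,\qquad \mathfrak e=L_Y\mathfrak w+\sum\mathfrak e_l,\]
with $e_l$ and $\mathfrak e_l$ supported in $K_l$ and $\int\mathfrak e_l=0$. If $Y\to F$ and $e,\mathfrak e\to0$, then $w,e_l,\mathfrak w,\mathfrak e_l\to 0$.
\end{Lemma}

\begin{proof}
Cover $SM$ by finitely many open sets $O_j$ whose closures are carried into some $U_l$ by the flow of $F$ at a time $t_j$. Split $e$ or $\mathfrak e$ by a partition of unity. As $SM$ is connected, we can make each piece of $\mathfrak e$ have zero integral by exchanging multiples of fixed densities supported in the overlaps. Finally, if $\phi$ is the flow of $Y$ and $h$ is the piece supported in $O_j$, then
\[h=(\phi_{t_j})_*h+L_Y\int_0^{t_j}(\phi_t)_*h\,dt.\qedhere\]
\end{proof}

In our applications the $U_l$ are disjoint and permuted by $\iota$, and $Y$, $e$ and $\mathfrak e$ are odd. Averaging with $\iota$, we may then take $w$ and $\mathfrak w$ even.

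The second fact is higher order averaging (cf. \cite{SVM}). The variable $s$ always ranges over $\re/2\pi\mathbb Z$.

\begin{Lemma}\label{average}
On an open subset of $\re\times\re^d$ consider the vector fields and functions
\[Y_\ep=\p_t+Y(t,z,t/\ep,\ep)\cdot\p_z,\qquad h_\ep=h(t,z,t/\ep,\ep),\]
where $Y(t,z,s,\ep)$ and $h(t,z,s,\ep)$ do not depend on $(s,\ep)$ for $(t,z)$ outside a compact set $K$. Let $\bar Y$ and $\bar h$ be their means in $s$ at $\ep=0$. For each $k$ there are $G(t,z,s,\ep)$ and $S(t,z,s,\ep)$, vanishing outside $K$, such that
\[\Theta_\ep(t,z)=(t,z+\ep G(t,z,t/\ep,\ep)),\qquad \sigma_\ep=\ep S(t,z,t/\ep,\ep)\]
satisfy, in $C^k$ as $\ep\to0$,
\[\Theta_\ep^*Y_\ep\to\p_t+\bar Y\cdot\p_z,\qquad h_\ep\circ\Theta_\ep-(\Theta_\ep^*Y_\ep)\sigma_\ep\to\bar h.\]
If $Y$ does not depend on $s$, then $G=0$.
\end{Lemma}

\begin{proof}
Consider the system $\dot z=Y$, $\dot w=h$. Suppose its right-hand side is the sum of a term independent of $s$ and a term $\ep^jR(t,z,s,\ep)$ which has mean zero and vanishes outside $K$. This holds with $j=0$. The substitution of $(z,w)+\ep^{j+1}\int_0^sR$ for $(z,w)$, with $s=t/\ep$, gives a system of the same kind with $j+1$ in place of $j$ and with the same mean at $\ep=0$. After $k+1$ substitutions the oscillating term is $O(\ep)$ in $C^k$.
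\end{proof}

\section{Prescribing the work done by the field}\label{work}

We begin with a nondegeneracy condition that will be needed in Section \ref{correct}. A {\it cell} for a function $u$ is a compact domain $Q\subset SM$, disjoint from $\iota Q$, which admits a diffeomorphism
\[(\pi,u,y):Q\to D\times J\times S^{n-2}.\]
Here $J$ is a compact interval and $D$ is a coordinate cube on which $d\theta(\p_1,\p_2)$ does not vanish, $\p_1$ and $\p_2$ being two of the coordinate fields. A pair $(F,u)$, with $u$ even, is {\it controllable} if $u$ has cells $Q_1,\dots,Q_r$ over pairwise disjoint cubes such that every orbit of $F$ meets the interior of $Q_l\cup\iota Q_l$ for at least two values of $l$.

These notions are stable. Let $J'\subset\Int J$ be a compact interval, and suppose that $u'$ and its first vertical derivatives are uniformly close to those of $u$. Then $Q\cap\{u'\in J'\}$ is a cell for $u'$ over $D$. Its interior contains any given compact subset of $\Int Q$, provided $J'$ is close to $J$. By compactness of $SM$, it follows that if $(F,u)$ is controllable, then so is $(F',u')$, with the same cubes, for all such even $u'$ and all $F'$ close to $F$.

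This section is devoted to the following result.

\begin{Proposition}\label{prescribe}
Suppose $\theta$ is not closed. Let $F_0$ be a thermostat and $f$ an odd function. There are a diffeomorphism $\Phi$ of $SM$ commuting with $\iota$ and an even function $u$ such that $F=\Phi_*F_0$ is a thermostat, $(F,u)$ is controllable, and
\[\theta(F)=f\circ\Phi^{-1}+Fu.\]
\end{Proposition}

We first choose the places where the trajectories will be modified.

\begin{Lemma}\label{boxes}
After replacing $F_0$ by its image under a diffeomorphism of $M$, there are finitely many disjoint cubes $D_l=I_l\times D_l'$, with coordinates $(t,x)$, and the following data.
\begin{enumerate}
\item[(i)] A flow box $T_l=I_l\times\Gamma_l$ in the slope chart of $D_l$. Here $\Gamma_l$ is a closed ball of orbit segments $\ga$, parametrized by $t\in I_l$, along which $x\in\Int D_l'$. Moreover $d\theta(\p_1,\p_2)\neq0$ on $D_l$ and $d\theta(\p_1,\p_t+p\cdot\p_x)\neq0$ on $T_l$, where $\p_k=\p/\p x^k$.
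\item[(ii)] A function $H_l\in C_c^\infty(\Int\Gamma_l)$ which, as a function on $T_l$, has a cell over a cube $I_l\times D_l''$.
\end{enumerate}
Every orbit, or its reverse, contains a segment of some $T_l$ which lies in the interior of the corresponding cell for all $t\in\Int I_l$.
\end{Lemma}

\begin{proof}
For $\tau\in C^\infty(M)$ consider the map $(F_0\tau,\dots,F_0^{2n}\tau):SM\to\re^{2n}$. Trajectories are immersed in $M$, so its value at each point is a surjective linear function of $\tau$. Since $\dim SM=2n-1$, transversality gives a $\tau$ for which this map has no zeros. Then every orbit, or its reverse, has a point where $F_0\tau>0$.

Near such a point $(t_*,x_*,p_*)$ take a slope chart with $t=\tau$, and label the orbits by their position and slope $(x_0,p_0)$ at $t=t_*$. Let $\Gamma$ be a small ball about $(x_*,p_*)$. Choose $p'\neq p_*$ very close to $p_*$, and let $H=|p_0-p'|^2$ on the ball of half the radius. For $(t,x)$ near $(t_*,x_*)$, the restriction of $H$ to the fibre is $C^1$-close to $|p-p'|^2$ near the level sphere through $p_*$. Apart from the condition on $d\theta$, this gives a cell whose interior contains the nearby orbits for $t$ near $t_*$. By compactness, finitely many such boxes suffice. We shrink the intervals $I_l$ until they are disjoint. As $t=\tau$ in every chart, the cubes are then disjoint.

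Now take a chart about a point at which $d\theta=\omega\neq0$. Since $n\geq3$, there is a basis $e_0,\dots,e_{n-1}$ with $\omega(e_1,e_2)\neq0$ and $\omega(e_1,e_0)\neq 0$. Lengthening $e_0$, we get $\omega(e_1,e_0+\sum p_ke_k)\neq0$ for all slopes $p$ occurring in the $T_l$. Embed the cubes disjointly near this point by affine maps which send $\p_t,\p_1,\dots,\p_{n-1}$ to a small common multiple of $e_0,\pm e_1,\dots,e_{n-1}$. If $M$ is orientable, choose the signs so that orientation is preserved. By the disc theorem \cite{Pa} these embeddings extend to a diffeomorphism of $M$, and the images of our boxes have all the required properties.
\end{proof}

A {\it displacement} is a compactly supported $\re^{n-1}$-valued function $N$ on the interior of a slope chart. Put $\dot N=\hat F_0N$ and
\[\Phi_N(t,x,p)=(t,x+N,p+\dot N),\qquad \vartheta_N=\theta_{(t,x+N)}(1,p+\dot N).\]
We call $N$ {\it admissible} if $\Phi_N$ is a local diffeomorphism. Being the identity outside a compact set, $\Phi_N$ is then a diffeomorphism of $\re^{2n-1}$, and hence of the chart. In this case $(\Phi_N)_*F_0$ is a thermostat, because $\hat F_0(x+N)=p+\dot N$, and
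\[\theta((\Phi_N)_*F_0)\circ\Phi_N=\kappa\,\vartheta_N.\]
If $N$ is supported in a flow box, admissible or not, then along each segment $\ga$ of the box Stokes' theorem gives
\begin{equation}\label{stokes}
\int(\vartheta_N-\vartheta_0)\,dt=\int_0^1\!\!\int d\theta_{(t,x+\tau N)}\big((0,N),(1,p+\tau\dot N)\big)\,dt\,d\tau.
\end{equation}

The next lemma will allow us to approximate large displacements by admissible ones.

\begin{Lemma}\label{expand}
There is a function $\beta(s)$ of mean one with the following property. Given a compact set $L$ in the interior of a slope chart and $\eta>0$, there are diffeomorphisms $g_s(t,x,\cdot)$ of $\re^{n-1}$, depending smoothly on $(s,t,x)$, such that:
\begin{enumerate}
\item[(i)] $g_s(t,x,p)-p$ has mean zero in $s$ and compact support in the interior of the chart;
\item[(ii)] near $L$, $g_s$ is linear in $p$ and independent of $(t,x)$, and the inverse of this linear map has norm at most $\eta$ whenever $\beta(s)\neq0$.
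\end{enumerate}
\end{Lemma}

\begin{proof}
For $1\leq j\leq n-2$ let $\mathcal J_j$ generate the rotations in the plane $(p_j,p_{j+1})$. Given $R>0$, let $k(t,x,p)=\chi(t,x)k_0(|p|)$. Here $0\leq\chi\leq1$ is a cutoff equal to one near $\pi(L)$, and $k_0$ has compact support, satisfies $|rk_0'(r)|\leq1/2$, and equals $R$ on an interval $[0,r_0]$ with $r_0$ very large compared with $R^{n}$ and the size of $L$. For $|\tau|\leq1$ set
\[g^j_\tau(p)=p+\tau k\,\mathcal J_jp.\]
Its differential differs from $I+\tau k\mathcal J_j$ by a matrix of norm at most $1/2$, and $\|(I+\tau k\mathcal J_j)^{-1}\|\leq1$. So $g^j_\tau$ is a diffeomorphism.

Let $\tau(s)$ be a smooth loop in $[-1,1]^{n-2}$ which runs radially from the origin to each vertex and back, always with the same parametrization. Define
\[g_s=g^{n-2}_{\tau_{n-2}(s)}\circ\dots\circ g^1_{\tau_1(s)}.\]
Averaging over the sign of $\tau_{n-2}$ removes the outermost factor. Continuing in this way we obtain (i). Take $\beta$ supported where all $|\tau_j|\geq1/2$. Near $L$, $g_s$ is the product of the matrices $I+\tau_jR\mathcal J_j$. On the support of $\beta$, the inverse of the $j$th factor tends, as $R\to\infty$, to the projection which kills $p_j$ and $p_{j+1}$. The product of these projections is zero, which gives (ii).
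\end{proof}

\begin{Lemma}\label{gain}
Let $T=I\times\Gamma$ be one of the flow boxes of Lemma \ref{boxes}, restricted to any subinterval $I$. Let $\chi\in C_c^\infty(\Int I)$ be nonnegative with integral one, and let $b\in C^\infty_c(\Int\Gamma)$. There is an admissible displacement $N$ over $I\times D'$ such that
\[\vartheta_N=\vartheta_0+b(\ga)\chi(t)+\hat F_0\sigma+e,\]
where $\sigma$ and $e$ have compact support in the interior of the slope chart over $I\times D'$, and $e$ is as small as we wish in $C^\infty(SM)$. If $b$ is supported in a given compact set and is small enough, we can take $e=0$.
\end{Lemma}

\begin{proof}
A compactly supported function on $\Int T$ with zero integral along each segment equals $\hat F_0\sigma$ for a compactly supported $\sigma$. So for displacements supported in $T$ we need only compute (\ref{stokes}).

For the last assertion take $N=A\chi(t)\p_1$. The integral (\ref{stokes}) is a smooth function of $(\ga,A)$. It vanishes at $A=0$, where its derivative in $A$ is $\int\chi\,d\theta(\p_1,\p_t+p\cdot\p_x)\,dt\neq0$. Hence it equals $b(\ga)$ for a small function $A(\ga)$ which vanishes where $b$ does. Small displacements are admissible.

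For general $b$ we start with the spirals
\[N=r\chi(t)\big(A_1(\ga)\cos(t/r^2)\,\p_1+A_2(\ga)\sin(t/r^2)\,\p_2\big).\]
Here $N=O(r)$ and $N^1\dot N^2-N^2\dot N^1=\chi^2A_1A_2$. So as $r\to0$ the integral (\ref{stokes}) converges in $C^\infty(\Gamma)$ to
\[\tfrac12A_1A_2\int\chi^2\,d\theta(\p_1,\p_2)\,dt.\]
Let $A_2$ be a cutoff equal to one on $\supp b$, and choose $A_1$ so that this limit is $b$. Fix $r$ small. Then $N$ has the required properties except for admissibility, and $I+N_x$ is invertible, since $N_x=O(r)$.

Apply Lemma \ref{expand} with $L=\supp N$ and set
\[N^\ep=N+\ep G(t,x,p,t/\ep),\qquad G=\int_0^s\big(g_{s}-p+(\beta(s)-1)\dot N\big)\,ds.\]
The integrand has mean zero, so $G$ is periodic. For fixed $t$, the map $\Phi_{N^\ep}$ is $O(\ep)$-close in $C^1$ to
\[(x,p)\mapsto(x+N,\;g_s(t,x,p)+\beta(s)\dot N),\qquad s=t/\ep.\]
This map is a local diffeomorphism for every $(t,s)$. Outside $L$ this is clear. On $L$ its Jacobian determinant is $\det(I+N_x)$ times the determinant of
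\[g_s+\beta(s)\big(\dot N_p-\dot N_x(I+N_x)^{-1}N_p\big).\]
The second term does not depend on $\eta$, so the matrix is invertible if $\eta$ is small. By compactness, $N^\ep$ is admissible for small $\ep$.

Finally, $\vartheta_{N^\ep}$ is a smooth function of $(t,x,p,s,\ep)$ evaluated at $s=t/\ep$. Since $\theta$ is linear in the velocity, its mean at $\ep=0$ is $\vartheta_N$. By Lemma \ref{average}, $\vartheta_{N^\ep}-\vartheta_N$ is the sum of a coboundary with compactly supported primitive and an arbitrarily small error.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prescribe}]
Take the boxes of Lemma \ref{boxes}, transporting $f$ by the diffeomorphism used there. In each $I_l$ choose five disjoint closed intervals $I_l^1<\dots<I_l^5$, with functions $\chi_l^j$ as in Lemma \ref{gain}. By Lemma \ref{transport}, followed by integration along the segments, there is an even function $w$ such that $f-\theta(F_0)+F_0w$ is the odd extension of $\sum_l\kappa\,b_l(\ga)\chi_l^1$, for some $b_l\in C_c^\infty(\Int\Gamma_l)$.

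Let $\rho_l(t)$ be the compactly supported primitive of $\chi_l^1-\chi_l^4$, and let $u_0$ be the sum of $w$ and the even extension of $\Lambda\sum\rho_lH_l$. Over $I_l^2$ and $I_l^3$ we have $u_0/\Lambda=H_l+w/\Lambda$ on $T_l$. So we can fix $\Lambda$ so large that $(F_0,u_0)$ is controllable, with cells over the cubes $I_l^2\times D_l''$ and $I_l^3\times D_l''$. The function $f+F_0u_0-\theta(F_0)$ is the odd extension of
\[\sum_l\kappa\big((b_l+\Lambda H_l)\chi_l^1-\Lambda H_l\chi_l^4\big).\]
We apply Lemma \ref{gain} over each $I_l^1$ and $I_l^4$. The supports are disjoint, and we obtain a diffeomorphism $\Phi'$ with
\[\theta(\Phi'_*F_0)\circ\Phi'=f+F_0(u_0+\sigma)+e,\]
where $e$ is odd and as small as we wish. By Lemma \ref{transport} again, $F_0w'-e$ is the odd extension of $\sum\kappa\,b_l'\chi_l^5$, with $w'$ and the $b_l'$ small and the $b_l'$ supported in fixed compact sets. The last assertion of Lemma \ref{gain}, applied over the intervals $I_l^5$, now gives $\Phi$ with
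\[\theta(\Phi_*F_0)\circ\Phi=f+F_0(u_0+w'+\sigma+\sigma').\]
Put $u=(u_0+w'+\sigma+\sigma')\circ\Phi^{-1}$. Over the cubes of the cells, $\Phi$ is the identity and $u=u_0+w'$. Hence $(\Phi_*F_0,u)$ is controllable.
\end{proof}

\section{Correcting the cohomological equation}\label{correct}

Inside a cell, a small error in (\ref{cob}) can be removed without disturbing (\ref{div}), subject to one integral condition.

\begin{Lemma}\label{local}
Suppose $(F,\nu,u)$ satisfies (\ref{div}) and (\ref{cob}). Let $Q$ be a cell for $u$ and let $K\subset\Int Q$ be compact. Let $u_i\to u$ be functions on $Q$ such that $Fu_i=\theta(F)$ outside $K$ and
\begin{equation}\label{mean}
\int_Q(Fu_i-\theta(F))\,e^{cu_i}\nu=0.
\end{equation}
Then for large $i$ there are functions $u_i'\to u$ and vertical vector fields $V_i\to0$, with $u_i'-u_i$ and $V_i$ supported in a fixed compact subset of $\Int Q$, such that
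\[\Div_\nu V_i=0,\qquad (F+V_i)u_i'=\theta(F).\]
\end{Lemma}

\begin{proof}
In this proof $x=(x^1,\dots,x^n)$ denotes all the coordinates on $D$. Write $\nu=\nu_x|dx|$ and $\xi=d\pi(F)\in\re^n$, and let $Q_x$ be the fibre of $Q$ over $x$. For $h$ close to $u$, and $w$ in a slightly smaller interval than $J$, consider the integral of the error over a level sphere,
\[\mathcal E_h(x,w)=\int_{Q_x}\delta(h-w)\,(Fh-\theta(F))\,\nu_x.\]
We first find $u_i'$ with $\mathcal E_{u_i'}=0$. If $h-u_i$ has compact support in $\Int Q$, put
\[\Sigma(x,w)=\int_{Q_x}({\bf 1}_{\{h>w\}}-{\bf 1}_{\{u_i>w\}})\,\xi\,\nu_x\in\re^n.\]
Integrate the divergence of $({\bf 1}_{\{h>w\}}-{\bf 1}_{\{u_i>w\}})F$ over the fibre. Using (\ref{div}) we get
\begin{equation}\label{flux}
\Div_x\Sigma+(\p_w+c)\,\theta(\Sigma)=\mathcal E_h-\mathcal E_{u_i}.
\end{equation}
In terms of the vector fields $X_k=\p_k+\theta_k(x)\p_w$ on $D\times J$, we therefore want
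\begin{equation}\label{horiz}
\sum_kX_k(e^{cw}\Sigma^k)=-e^{cw}\mathcal E_{u_i}.
\end{equation}
The right-hand side is supported in a fixed compact subset of $\Int(D\times J)$, and it has zero integral by (\ref{mean}). By the Poincar\'e lemma with compact supports it equals
\[\sum\p_kf^k+\p_wf^0=\sum X_kf^k+\p_w\tilde f,\qquad \tilde f=f^0-\sum\theta_kf^k,\]
where the $f^k$ tend to zero and are supported in a fixed smaller cube. Now $[X_1,X_2]=\omega\,\p_w$, where $\omega=d\theta(\p_1,\p_2)$ does not vanish and does not depend on $w$. Thus
\[\p_w\tilde f=X_1X_2(\tilde f/\omega)-X_2X_1(\tilde f/\omega).\]
So (\ref{horiz}) has solutions $\Sigma_i\to0$ supported in the smaller cube.

Next we find $h$ with $\Sigma=\Sigma_i$. Use the coordinates $(x,w',y)=(\pi,u_i,y)$. For a small $\re^n$-valued function $a(x,w)$, define $h$ by declaring that $\{h=w\}$ is the graph $w'=w+a(x,w)\cdot\xi(x,w,y)$. Then
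\[\Sigma(x,w)=-\int_{S^{n-2}}\int_w^{w+a\cdot\xi}\xi\,\nu\;dw'\,dy,\]
where $\nu$ also denotes the coefficient of the density. This depends pointwise on $a(x,w)$. It vanishes at $a=0$, where its derivative is $-\int\xi\otimes\xi\,\nu\,dy$. This matrix is invertible. Otherwise a level sphere would lie in a great $(n-2)$-sphere of $S_xM$, and so would coincide with it, contradicting $Q\cap\iota Q=\emptyset$. The implicit function theorem gives $a_i\to0$, vanishing where $\Sigma_i$ does. Let $u_i'$ be the corresponding $h$. By (\ref{flux}), $\mathcal E_{u_i'}=0$.

Finally, use the coordinates $(x,w,y)=(\pi,u_i',y)$ and put $e=Fu_i'-\theta(F)$. We have shown that $\int e\nu\,dy=0$ for every $(x,w)$. So, using the gradient and Laplacian of the connected manifold $S^{n-2}$, we may define
\[V_i=-e\,\p_w+\nu^{-1}\nabla_y\Delta_y^{-1}\p_w(e\nu).\]
This field is vertical and compactly supported, tends to zero, and satisfies $\Div_\nu V_i=0$ and $V_iu_i'=-e$.
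\end{proof}

\section{Making the force gyroscopic}\label{uniform}

We now replace the density $\nu$ in (\ref{div}) by the Liouville measure.

\begin{Proposition}\label{round}
Suppose the thermostat $F$ satisfies (\ref{div}) for some even positive density $\nu$. Then there are normalized thermostats $F_i\Rightarrow F$ with $\Div_\mu F_i=-c\,\theta$. If in addition $u$ satisfies (\ref{cob}) and $(F,u)$ is controllable, the $F_i$ can be chosen so that each equation $F_iu_i=\theta$ has a smooth solution.
\end{Proposition}

In this section thermostats are normalized. In a slope chart we describe a density $\nu$ by the function $m$ defined by $dt(v)\,\nu=m\,|dt\,dx\,dp|$. Then (\ref{div}) reads
\begin{equation}\label{cont}
\p_tm+\Div_x(mp)+\Div_p(mZ)=-c\,m\,\theta(1,p).
\end{equation}
We shall change $m$ by adding terms $\p_{p_1}^2(a^2)$. Such a term spreads the distribution of slopes without changing its mass or its mean, so the two distributions are related by a martingale \cite{St}. We need this martingale to be realized, at least approximately, by diffeomorphisms. This is possible because there is a second slope variable.

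\begin{Lemma}\label{loop}
Let $a$ have compact support in the interior of a slope chart, let $m>0$, and put $m'=m+\p_{p_1}^2(a^2)$. If $a$ is small enough, then for large $\la$ there are diffeomorphisms $\psi^\la_s(t,x,\cdot)$ of $\re^{n-1}$, smooth in $(s,t,x)$ and equal to the identity outside $\supp a$, such that
\[(\psi_s^\la)_*(m\,dp)=m'\,dp\quad\text{for all }s,\qquad \frac1{2\pi}\int_0^{2\pi}\psi_s^\la\,ds\to p\quad\text{as }\la\to\infty.\]
For $a$ supported in a fixed compact set, the smallness required is uniform when $\log m$ ranges over a bounded subset of $C^\infty$.
\end{Lemma}

\begin{proof}
The variables $t,x,p_3,\dots,p_{n-1}$ are parameters, and for the moment so is $p_2$. Write $a_1=\p a/\p p_1$. Let $U_0$ be the second primitive of $m$ in $p_1$ which vanishes to first order at $p_1=0$. For $0\leq\tau\leq1$ put
\[U_\tau=U_0+\tau a^2,\qquad P_\tau=\p_{p_1}U_\tau,\qquad m_\tau=\p_{p_1}^2U_\tau>0.\]
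The range of $P_\tau$ does not depend on $\tau$. Let $q_\tau(P)$ be its inverse function and let $W_\tau(P)=Pq_\tau-U_\tau(q_\tau)$ be the Legendre transform of $U_\tau$. Then
\[\p_PW_\tau=q_\tau,\qquad \p_\tau W_\tau=-a(q_\tau)^2,\qquad \p_\tau q_\tau=-(2aa_1/m_\tau)(q_\tau).\]
By the last equation $a(q_\tau)$ satisfies a linear equation in $\tau$, so it is a smooth positive multiple of $a(q_0)$. Hence $W_0-W_1=\alpha^2$, where $\alpha$ is a smooth positive multiple of $a(q_0)$.

Denote the mean over an angle $\varphi$ by $\langle\cdot\rangle$. By Taylor's formula,
\[\langle W_1(P+b\cos\varphi)\rangle-W_1(P)=b^2R(P,b)\]
with $R$ smooth and $R(P,0)=\frac14\p_P^2W_1>0$. Solving $b\sqrt{R}=\alpha$, we obtain a small smooth function $b(P,p_2)$, vanishing where $\alpha$ does, such that $\langle W_1(P+b\cos\varphi)\rangle=W_0(P)$. We take $a$ so small that $|b_P|<1/2$. Differentiation in $P$ gives
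\begin{equation}\label{bary}
\big\langle q_1(P+b\cos\varphi)\,(1+b_P\cos\varphi)\big\rangle=q_0(P).
\end{equation}

Now consider the map $(P,p_2)\mapsto(\tilde P,\tilde p_2)$ with generating function $P\tilde p_2+\la^{-1}b(P,\tilde p_2)\sin\varphi$, where $\varphi=\la\tilde p_2+s$:
\[p_2=\tilde p_2+\la^{-1}b_P\sin\varphi,\qquad \tilde P=P+b\cos\varphi+\la^{-1}b_{\tilde p_2}\sin\varphi.\]
The mixed derivative of the generating function is $1+b_P\cos\varphi+O(1/\la)>0$. So for large $\la$ this is an area preserving diffeomorphism, equal to the identity outside $\supp b$. Define
\[\psi_s^\la(p_1,p_2)=(q_1(\tilde P,\tilde p_2),\tilde p_2),\qquad\text{where }P=P_0(p_1,p_2).\]
Since $dP_\tau\wedge dp_2=m_\tau\,dp_1\wedge dp_2$, this map sends $m\,dp$ to $m'\,dp$.

It remains to compute the mean. With $\varphi_0=\la p_2+s$ we have
\[\tilde p_2=p_2+\la^{-1}(\varphi-\varphi_0),\qquad \varphi_0=\varphi+b_P(P,\tilde p_2)\sin\varphi.\]
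By the implicit function theorem, $\psi_s^\la$ is a smooth function of $(t,x,p,\varphi_0,1/\la)$ up to $1/\la=0$, periodic in $\varphi_0$. Its mean in $s$ equals its mean in $\varphi_0$, and is therefore smooth up to $1/\la=0$. At $1/\la=0$ we have $\tilde p_2=p_2$, $\tilde P=P+b\cos\varphi$ and $d\varphi_0=(1+b_P\cos\varphi)\,d\varphi$. By (\ref{bary}) the mean there is $(q_0(P),p_2)=(p_1,p_2)$.
\end{proof}

When two even positive densities $\nu$ and $\nu'$ differ as in Lemma \ref{loop}, with $a$ small enough for its conclusion to hold, we say that $\nu'$ is an {\it elementary change} of $\nu$ over the set $\pi(\supp a)$.

\begin{Lemma}\label{chain}
Given an even positive density $\nu$ and $d>0$, there is a constant $C$ such that $C\mu$ is obtained from $\nu$ by finitely many elementary changes over sets of diameter less than $d$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be the Laplacian of the spheres $S_xM$. The kernel of $\Delta+n-1$ consists of the linear functions, which are odd. So there is a unique even function $\zeta$ with
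\[(\Delta+n-1)\zeta=C-\nu/\mu,\]
and $\zeta>0$ if $C$ is large. Let $h$ be a function on $T_xM\setminus0$, positively homogeneous of degree one. Its Hessian satisfies $\tr D^2h=(\Delta+n-1)h$ on $S_xM$, so
\begin{equation}\label{hess}
\int_{S_xM}h\,(C\mu-\nu)=\int_{S_xM}\zeta\,\tr D^2h\;\mu.
\end{equation}
In a slope chart $h\nu=h(1,p)\,m\,|dt\,dx\,dp|$. Since $D^2h$ annihilates the radial direction, the integrand on the right of (\ref{hess}) takes the form
\[\sum_{k,l}A^{kl}\,\p_{p_k}\p_{p_l}h(1,p)\,|dt\,dx\,dp|\]
with $A(t,x,p)$ positive definite. Near any point we can write $A=\sum A_j^2\,e_j\otimes e_j$ with constant vectors $e_j$ and smooth positive functions $A_j$, as in \cite{N}. Insert in (\ref{hess}) a fine even partition of unity consisting of squares, and integrate by parts. This expresses $C\mu-\nu$ as a finite sum of even densities. Each of them, after a linear change of the coordinates $x$, is given by $\p_{p_1}^2(a^2)$ for a function $a$ of small support.

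Divide each of these terms by a large integer $k$, so that $a$ becomes $a/\sqrt k$, and add them to $\nu$ one at a time, in $k$ rounds. The intermediate densities are within $O(1/k)$ of the segment from $\nu$ to $C\mu$ in every $C^j$ norm. So for large $k$ they are positive and every step is an elementary change.
\end{proof}

\begin{Lemma}\label{step}
Suppose $(F,\nu)$ satisfies (\ref{div}) and $\nu'$ is an elementary change of $\nu$ over a set $A\subset M$. Then there are thermostats $F_i\Rightarrow F$ such that $(F_i,\nu')$ satisfies (\ref{div}).

Suppose also that $u$ satisfies (\ref{cob}), that $(F,u)$ is controllable, and that $A$ meets at most one of its cubes. Then we can arrange that $F_i$ has a solution $\tilde u_i$ of (\ref{cob}), with $(F_i,\tilde u_i)$ controllable with the same cubes.
\end{Lemma}

\begin{proof}
Let $\psi=\psi_s^\la$ be given by Lemma \ref{loop}. For all $(t,x,s)$,
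\[\int(\psi-p)\,m\,dp=\int p\,(m'-m)\,dp=0.\]
So, applying a fixed continuous linear right inverse of the divergence on a large cube of slopes, we find $Z'(t,x,p,s)$ with
\[\Div_p(mZ')=-\Div_x\big(m(\psi-p)\big)-c\,m\,\theta(0,\psi-p).\]
Both $Z'$ and $\psi-p$ are supported in a compact set $K$, independent of $\la$, with $\pi(K)=A$. By linearity, the mean of $Z'$ in $s$ tends to zero as $\la\to\infty$. With $s=t/\ep$, put
\[Y_\ep=\p_t+\psi\cdot\p_x+(Z+Z')\cdot\p_p,\qquad h_\ep=\theta(1,\psi),\qquad \Psi(t,x,p)=(t,x,\psi).\]
By (\ref{cont}) the divergence of $mY_\ep$ is $-c\,m\,h_\ep$. The vector field $\Psi_*Y_\ep$ projects to $(1,p)$, and $\Psi$ sends $m\,|dt\,dx\,dp|$ to $m'\,|dt\,dx\,dp|$. Hence $\kappa\Psi_*Y_\ep$ extends to a normalized thermostat $F'$ which satisfies (\ref{div}) with the density $\nu'$, and which equals $F$ outside $K\cup\iota K$.

Let $\Theta$ and $\sigma$ be given by Lemma \ref{average}, and define
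\begin{gather*}
Y=\kappa\,\Theta^*Y_\ep,\qquad \vartheta=\kappa\,h_\ep\circ\Theta-Y\sigma,\\
\hat\nu=e^{c\sigma}\kappa^{-1}\Theta^*(m\,|dt\,dx\,dp|).
\end{gather*}
Outside $K\cup\iota K$ these are $F$, $\theta(F)$ and $\nu$. Everywhere we have
\begin{equation}\label{divY}
\Div_{\hat\nu}Y=-c\,\vartheta.
\end{equation}
Let $\la$ and the order $k$ of averaging tend to infinity, and for each of their values take $\ep$ sufficiently small. We obtain sequences with $Y_i\to F$ and $\vartheta_i\to\theta(F)$. We can also arrange that $\Theta_i\to\mathrm{id}$ and $\sigma_i\to0$ uniformly, together with their first derivatives in $(x,p)$. Since $Y_i$ is a positive multiple of $(\Psi_i\Theta_i)^*F_i'$, the thermostats $F_i'$ prove the first assertion.

For the second, note that $\hat\nu_i\to\nu$. Indeed, $\log(\hat\nu_i/\nu)$ vanishes outside $K\cup\iota K$, its derivative along $Y_i$ is $-c\vartheta_i-\Div_\nu Y_i\to0$, and the orbits of $Y_i$ leave $K$ in bounded time. For an even function $h$ consider the odd density
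\[\mathfrak e_i(h)=(Y_ih-\vartheta_i)\,e^{ch}\hat\nu_i.\]
If $U(h)=\int_0^he^{cw}dw$, then (\ref{divY}) gives
\begin{equation}\label{linear}
\mathfrak e_i(h)=L_{Y_i}(U(h)\hat\nu_i)-\vartheta_i\hat\nu_i.
\end{equation}
The densities $\mathfrak e_i(u)$ tend to zero and, being odd, have zero integral.

Set aside the cell whose cube meets $A$, if there is one. The interiors of the remaining cells and of their images under $\iota$ still meet every orbit of $F$. Apply Lemma \ref{transport} to these open sets, to $Y_i$ and to $\mathfrak e_i(u)$, and define $u_i\to u$ by $U(u_i)\hat\nu_i=U(u)\hat\nu_i-\mathfrak w_i$. By (\ref{linear}), $\mathfrak e_i(u_i)$ is supported in fixed compact subsets of these open sets and has zero integral on each. There $(Y_i,\vartheta_i,\hat\nu_i)=(F,\theta(F),\nu)$, so Lemma \ref{local} applies in each remaining cell. Extending by symmetry, we get even functions $u_i'\to u$ and vertical fields $V_i\to0$, supported away from $\pi^{-1}(A)$, with
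\[\Div_{\nu'}V_i=0,\qquad (Y_i+V_i)u_i'=\vartheta_i.\]
Put
\[F_i=F_i'+V_i,\qquad \tilde u_i=(u_i'+\sigma_i)\circ(\Psi_i\Theta_i)^{-1}.\]
Then $F_i\Rightarrow F$ and $(F_i,\nu')$ satisfies (\ref{div}). Also $(Y_i+V_i)(u_i'+\sigma_i)=\vartheta_i+Y_i\sigma_i$, which is the pull-back of (\ref{cob}) for $(F_i,\tilde u_i)$.

Finally, $\tilde u_i\circ\Psi_i=(u_i'+\sigma_i)\circ\Theta_i^{-1}$ tends to $u$ uniformly, together with its first vertical derivatives. So it has cells close to the original ones over all the original cubes, including the one set aside. Since $Y_i+V_i\to F$ and $\Theta_i\to\mathrm{id}$ uniformly, for large $i$ every orbit of $\Psi_i^*F_i$ meets the interiors of these cells, or of their images under $\iota$, over at least two cubes. The map $\Psi_i$ preserves each fibre and commutes with $\iota$, so it sends these cells to cells for $\tilde u_i$. Thus $(F_i,\tilde u_i)$ is controllable.
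\end{proof}

\begin{proof}[Proof of Proposition \ref{round}]
Normalize $F$ and apply Lemma \ref{chain}. In the controllable case take $d$ smaller than the distance between any two of the cubes. Now apply Lemma \ref{step} once for each elementary change. If $F_i\Rightarrow F$ and $F_{i,j}\Rightarrow F_i$ for each $i$, then $F_{i,j(i)}\Rightarrow F$ when $j(i)$ grows fast enough. The final density is $C\mu$, and $\Div_{C\mu}=\Div_\mu$.
\end{proof}

\section{Proofs of Theorems A, B and C}

A normalized thermostat with $\Div_\mu F=-(n-1)\theta$ has the form (\ref{eqt}) with $B$ reversible and gyroscopic. Indeed, the geodesic vector field preserves $\mu$, and $E-\langle E,v\rangle v$ has divergence $-(n-1)\theta$ on $S_xM$. We shall also use that the Anosov property is $C^1$-open and invariant under smooth time changes \cite{FH}. Thus if $F$ is Anosov and $F_i\Rightarrow F$, then $F_i$ is Anosov for large $i$.

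\begin{proof}[Proof of Theorem C]
Let $\rho$ be an even positive density. If $F_0$ is conservative, take $\rho$ invariant; this is possible because $\iota$ sends invariant densities to invariant densities. Apply Proposition \ref{prescribe} to the odd function $f=-(n-1)^{-1}\Div_\rho F_0$. For $\nu=e^{-(n-1)u}\Phi_*\rho$ we get
\[\Div_\nu F=-(n-1)(f\circ\Phi^{-1}+Fu)=-(n-1)\theta(F).\]
Proposition \ref{round} with $c=n-1$ gives the required vector fields $F_i$. In the conservative case $f=0$, so (\ref{cob}) holds and we may assume that $F_iu_i=\theta$. Then $F_i$ preserves $e^{(n-1)u_i}\mu$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $F_0$ generate an Anosov geodesic flow, regarded as a thermostat on the bundle of rays, and let $\rho$ be its Liouville density. Apply Proposition \ref{prescribe} with $f=0$, and then Proposition \ref{round} with $c=0$ and $\nu=\Phi_*\rho$. For large $i$, $F_i$ has all the required properties.
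\end{proof}

\begin{proof}[Proof of Theorem A]
Let $F_0$ and $\rho$ be as in the previous proof. If $\theta$ is not closed, apply Theorem C to the normalization of $F_0$. If $\theta=dh$, then $F_0$ satisfies (\ref{div}) with $c=n-1$ and $\nu=e^{-(n-1)h\circ\pi}\rho$. Proposition \ref{round} gives Anosov flows of the form (\ref{eqt}), and these are conservative because $u=h\circ\pi$ solves (\ref{coh}).

The remaining case is the known obstruction (cf. \cite{W}). Suppose that $\theta$ is closed and that (\ref{eqt}) is Anosov and conservative, so that $Fu=\theta$. The 1-form $du-\pi^*\theta$ is closed and vanishes on $F$, so it is invariant under the flow. It therefore vanishes on the stable and unstable bundles as well, and $du=\pi^*\theta$. Thus $u$ is constant on the fibres and $\theta$ is exact.
\end{proof}

\begin{Remark}\label{last}{\rm
Theorem A shows that the Anosov property, reversibility and the formula $\Div_\mu F=-(n-1)\theta$ do not imply dissipation for any field with $d\theta\neq0$. A proof of dissipation for $B=0$ and $n\geq3$ would have to use more of the structure of (\ref{eqt}). It would also need a hypothesis on the dynamics, even near equilibrium. To see this, let $M=M_1\times M_2$ be a Riemannian product, and write $v=v_1+v_2$ and $d=d_1+d_2$. For a positive function $h$ on $M$ put
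\[\theta=-\frac{d_1h}{2h}-\frac{d_2h}{2(h+1)}.\]
With $B=0$ we have $F|v_2|^2=2\theta(v_2)-2\theta(v)|v_2|^2$ and $Fh=-2h\,\theta(v)-2\theta(v_2)$. Hence $u=-\frac12\log(h+|v_2|^2)$ solves (\ref{coh}), and the flow is conservative. The field is as small as we like when $h$ is close to a constant. Yet $\theta$ is closed only if $\log(1+1/h)$ is the sum of a function on $M_1$ and a function on $M_2$.}
\end{Remark}

\end{document}
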